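# A short proof of the braid group action on quasi-split ıquantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Wang proved that the braid group of the restricted Weyl group acts, by explicit automorphisms, on the universal ıquantum group of a Dynkin ıquiver. We prove this by linear algebra on $U_v(\mathfrak{sl}_2)$-modules. Each symmetry comes from conjugation by an operator that depends only on the generators at one orbit of vertices. Each braid relation then follows in a line, as it does for Dehn twists. The proof does not use Hall algebras, quasi $K$-matrices, Lusztig's braid relations, or a presentation of the ıquantum group.

## 1. Introduction

### 1.1. The theorem

Let $I$ be the vertex set of a finite graph without loops or multiple edges, with Cartan matrix $(c_{ij})$. Let $\tau$ be an automorphism of the graph such that $\tau^2=1$ and $i$ is never adjacent to $\tau i$. Every Dynkin ıquiver gives such data. We do not need to assume finite type.

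The $\mathbb Q(v)$-algebra $\widetilde{\mathbf U}$ is generated by $E_i,F_i$ and commuting invertible elements $\tilde K_i,\tilde K_i'$. Conjugation by $\tilde K_i$ or by $(\tilde K_i')^{-1}$ multiplies $E_j$ by $v^{c_{ij}}$ and $F_j$ by $v^{-c_{ij}}$. The remaining relations are the quantum Serre relations and
$$[E_i,F_j]=\delta_{ij}\frac{\tilde K_i-\tilde K_i'}{v-v^{-1}} .$$
Setting $\tilde K_i=K_i$ and $\tilde K_i'=K_i^{-1}$ gives the usual quantum group $\mathbf U$.

The *universal ıquantum group* $\widetilde{\mathbf U}^\imath\subset\widetilde{\mathbf U}$ is generated by
$$B_i=F_i+E_{\tau i}\tilde K_i',\qquad \tilde k_i^{\pm1}=(\tilde K_i\tilde K'_{\tau i})^{\pm1}.$$
For parameters $\varsigma_i=\varsigma_{\tau i}\in\mathbb Q(v)^\times$, the algebra $\mathbf U^\imath_\varsigma\subset\mathbf U$ is generated by the elements $F_i+\varsigma_iE_{\tau i}K_i^{-1}$ and $k_i=K_iK_{\tau i}^{-1}$. The *distinguished* parameters are $\varsigma_i^\diamond=-v^{-2}$ if $\tau i=i$, and $\varsigma^\diamond_i=1$ otherwise. We write $\mathbf U^\imath_\diamond$ for the corresponding algebra.

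We rescale the generators so that the formulas become symmetric in $i$ and $\tau i$. Fix a set $I_\tau$ of representatives of the $\tau$-orbits. Put $\epsilon_i=1$ for $i\in I_\tau$ and $\epsilon_i=-v^{-1}$ otherwise, and set
$$b_i=\epsilon_iB_i,\qquad z_i=\tilde k_i/\varsigma_i^\diamond .$$
For $\alpha=\sum n_i\alpha_i$ in the root lattice $Q$, put $z_\alpha=\prod z_i^{n_i}$ and $k_\alpha=\prod k_i^{n_i}$.

Let $\mathbf s_i$ be the simple reflection $s_i$ if $\tau i=i$, and $s_is_{\tau i}$ otherwise. These elements generate the restricted Weyl group $W_\tau$. For $i,j$ in different orbits, the order $m_{ij}$ of $\mathbf s_i\mathbf s_j$ is determined by the subgraph on $\{i,\tau i,j,\tau j\}$:

| subgraph | $m_{ij}$ |
|---|---|
| no edges | $2$ |
| one edge, or two disjoint edges | $3$ |
| a path on three vertices | $4$ |
| a square (never in Dynkin type) | $\infty$ |

The group $\mathrm{Br}(W_\tau)$ has one generator for each orbit, and a braid relation of length $m_{ij}$ whenever $m_{ij}<\infty$.

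**Theorem.**

(a) *For each $i\in I$ there is a unique automorphism $\mathrm T_i=\mathrm T_{\tau i}$ of $\widetilde{\mathbf U}^\imath$ with $\mathrm T_i(z_\alpha)=z_{\mathbf s_i\alpha}$ and*
$$
\mathrm T_i(b_j)=\begin{cases}
z_j^{-1}b_j & \text{if } j=i=\tau i,\\
v\,z_j^{-1}b_{\tau j} & \text{if } j\in\{i,\tau i\},\ i\ne\tau i,\\
[b_j,b_l]_v & \text{if } j \text{ has exactly one neighbour } l \text{ in }\{i,\tau i\},\\
[[b_j,b_i]_v,b_{\tau i}]_v+b_jz_i & \text{if } j \text{ has two neighbours in }\{i,\tau i\},\\
b_j & \text{otherwise,}
\end{cases}\tag{1}
$$
*where $[X,Y]_v=XY-vYX$. The $\mathrm T_i$ define a homomorphism $\mathrm{Br}(W_\tau)\to\operatorname{Aut}\widetilde{\mathbf U}^\imath$.*

(b) *This action descends to $\mathbf U^\imath_\diamond$. For any $\varsigma$, rescaling transports it to an action on $\mathbf U^\imath_\varsigma$ over the field $\mathbb Q(v)(a_i:i\in I)$, where $a_i=a_{\tau i}=\sqrt{\varsigma_i^\diamond/\varsigma_i}$.*

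In Dynkin type this is the main theorem of Lu and Wang [LW, Theorem C], including the existence of the automorphisms. Indeed, for $i\in I_\tau$, substituting $b_j=\epsilon_jB_j$ in (1) gives exactly their formulas [LW, §5.2], so the maps are the same. This comparison only identifies the statement, and no result of [LW] is used below. We do not reprove their categorical interpretation of $\mathrm T_i$ or their application to PBW bases.

### 1.2. Earlier proofs

Type AI is due to Chekhov [Ch] and Molev–Ragoucy [MR]. Kolb and Pellegrini [KP] constructed the action on $\mathbf U^\imath_\diamond$ in quasi-split finite type by computer. Lu and Wang [LW] obtained the automorphisms of $\widetilde{\mathbf U}^\imath$ from reflection functors and the ıHall algebra realization. They checked the braid relations on each generator by Hall algebra computations, which involve a third orbit of vertices.

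The shortest earlier route known to me is that of Wang and Zhang [WZ1], extended to quasi-split Kac–Moody type by Zhang [Z]. It starts from Lusztig's braid group action and the quasi $K$-matrix, and computes the rank two formulas type by type. It then proves that $\mathrm T_w(B_i)=B_{wi}$, deduces a factorization of the rank two quasi $K$-matrices, and thereby reduces the braid relations to Lusztig's. That method covers all Satake diagrams of finite type, which we do not attempt.

Later work builds on these constructions. Wang and Zhang [WZ2] gave rank one formulas for operators on modules, and proved them compatible with the automorphisms of [WZ1, Z] through identities for ıdivided powers. The paper [CLPRW] relates the known automorphisms to Lusztig's through ıHopf algebras. Braid operators on nonclassical modules of type AI appear in [BER].

### 1.3. What is new

The contribution is the proof, which starts from operators on modules and derives everything else from them.

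1. Three short lemmas compute conjugation by a rank one operator. The only delicate case, the cubic formula in (1), is reduced to the quadratic one by factoring an operator through $M\otimes V$, where $\dim V=2$. Conjugation is multiplicative, so there are no relations to be preserved.
2. The operator $t_i$ is a function of the generators at $\{i,\tau i\}$. To prove a braid relation it therefore suffices to follow those generators alone. No third orbit enters.
3. A grading argument passes from $\mathbf U^\imath_\diamond$ to $\widetilde{\mathbf U}^\imath$.

Several ingredients are borrowed. The operator of §2.2 is Lusztig's rank one operator [Lu, Ch. 5]. The operator of §2.1 is an analogue of Terwilliger's for the $q$-Onsager algebra [T]. The conjugation argument of §4 is the usual proof of the braid relation for Dehn twists [FM, §3.5].

We quote three textbook facts.

- **(F1)** A finite-dimensional $U_v(\mathfrak{sl}_2)$-module on which $K$ is diagonalizable with eigenvalues in $v^{\mathbb Z}$ is a direct sum of the standard simple modules $V_n$ of dimension $n+1$ [J, Ch. 2]. In particular, $V_n$ is a summand of $V_1^{\otimes n}$.
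- **(F2)** Multiplication $\mathbf U^+\otimes\mathbb Q(v)[K_i^{\pm1}:i\in I]\otimes\mathbf U^-\to\mathbf U$ is bijective [Lu, §3.2].
- **(F3)** An element of $\mathbf U$ that kills every integrable module is zero [Lu, Proposition 3.5.4].

## 2. Rank one

All modules are over an algebraic closure $\mathbb F$ of $\mathbb Q(v)$. The quantum integers $[n]=(v^n-v^{-n})/(v-v^{-1})$, $n\in\mathbb Z$, are pairwise distinct and satisfy
$$
\begin{gathered}
{[n+1]}-v[n]=v^{-n},\qquad [n]-v[n+1]=-v^{n+1},\\
[n+1]+[n-1]=[2][n],\qquad [n+1][n-1]=[n]^2-1 .
\end{gathered}\tag{2}
$$
We write
$$S_a(X)=[a,[X,a]_v]_v=[[a,X]_v,a]_v=-v\,(a^2X-[2]aXa+Xa^2).$$
We also use this notation when $X$ is a map between two spaces on which $a$ acts.

The module $V=V_1$ has a basis $\eta,\eta'$ of weights $1,-1$, with $F\eta=\eta'$ and $E\eta'=\eta$. On tensor products, $E,F,K$ act by $E\otimes1+K\otimes E$, $\ F\otimes K^{-1}+1\otimes F$, and $K\otimes K$.

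### 2.1. One operator

Fix $\kappa\in\mathbb F$ with $\kappa^2=-v^{-1}$. Call an operator $x$ *integrable* if it is diagonalizable with eigenvalues of the form $\kappa[n]$, $n\in\mathbb Z$. Let $t=t(x)$ act on the $\kappa[n]$-eigenspace by
$$g_n=(-\kappa)^nv^{n(n+1)/2}.$$

**Lemma 1.** *If $x$ is integrable and $S_x(X)=X$, then*
$$tXt^{-1}=[X,x]_v,\qquad t[x,X]_vt^{-1}=X .$$

*Proof.* Consider the component of $X$ from the $\kappa[n]$-eigenspace to the $\kappa[m]$-eigenspace. The map $S_x-1$ multiplies it by
$$[m]^2-[2][m][n]+[n]^2-1=([m]-[n+1])([m]-[n-1]).$$
So this component vanishes unless $m=n\pm1$.

The map $X\mapsto[X,x]_v$ multiplies the component by $\kappa([n]-v[m])$. This scalar is $-\kappa v^{n+1}$ for $m=n+1$ and $\kappa v^{1-n}$ for $m=n-1$. In both cases it equals $g_m/g_n$, which proves the first formula. Since $t$ commutes with $x$, we get $t[x,X]_vt^{-1}=S_x(X)=X$. ∎

### 2.2. A triple of operators

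Call a triple $(x,y,k)$ of operators on $M$ *integrable* if
$$F=x,\qquad E=-vy,\qquad K=k$$
make $M$ a direct sum of modules $V_n$. The operator $h=[E,F]$ then acts by $[n]$ on vectors of weight $n$.

If $u$ has weight $n$ and $Eu=0$, put $u_r=F^ru/[r]!$ and $u_{-1}=0$. Then $u_r=0$ for $r>n$, and
$$Fu_r=[r+1]u_{r+1},\qquad Eu_r=[n+1-r]u_{r-1}.$$
Define the invertible operator $t=t(x,y,k)$ by
$$tu_r=(-1)^sv^{s(r+1)}u_s\qquad(r+s=n).\tag{3}$$
Both sides are linear in $u$, so $t$ does not depend on a choice of decomposition of $M$.

Evaluating on $u_r$ gives $tF=-K^{-1}Et$, $\ tE=-FKt$ and $tK=K^{-1}t$. Equivalently,
$$txt^{-1}=vk^{-1}y,\qquad tyt^{-1}=vkx,\qquad tkt^{-1}=k^{-1}.\tag{4}$$

The triple $(y,x,k^{-1})$ is also integrable, and
$$t(y,x,k^{-1})=t(x,y,k).\tag{5}$$
To see this, note that (4) is symmetric under the exchange, so it suffices to compare the two operators on the vectors $u_n$, which generate $M$. These are highest weight vectors for the new triple. Its operator sends $u_n$ to $(-v)^ny^nu_n/[n]!=E^nu_n/[n]!=u_0$, and so does (3).

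**Lemma 2.** *Let $X:M\to N$ be a linear map between spaces with integrable triples. If $kX=vXk$, $\ yX=Xy$ and $S_x(X)=0$, then*
$$tXt^{-1}=[X,x]_v,\qquad t[x,X]_vt^{-1}=X .$$

*Proof.* Let $u\in M$ have weight $n$, with $Eu=0$. The vectors
$$p=Xu,\qquad q=[n+1]XFu-[n]FXu$$
are killed by $E$ and have weights $n+1$ and $n-1$. In particular $q=0$ if $n=0$. For all $r\ge0$,
$$[n+1]XF^ru=[r]F^{r-1}q+[n+1-r]F^rp .$$
Indeed, the two sides agree for $r=0,1$, and both satisfy the recursion $w_{r+2}=[2]Fw_{r+1}-F^2w_r$. Dividing by $[r]!$ gives
$$[n+1]Xu_r=q_{r-1}+[n+1-r]p_r .$$
For $r+s=n$, this formula and (3) give
$$
\begin{aligned}
{[n+1]}\,tXu_r&=(-1)^sv^{s(r+1)}\bigl(v^{-s}q_s-v^{r+1}[s+1]p_{s+1}\bigr),\\
[n+1]\,[X,F]_vu_s&=([s+1]-v[s])\,q_s+([r]-v[r+1])\,[s+1]p_{s+1}.
\end{aligned}
$$
(For $r=0$ we use $q_{-1}=q_n=0$.) By (2) and (3), $tXu_r=[X,F]_v\,tu_r$, which is the first formula.

The map $Y=[X,F]_v$ lowers weights by one, and $[E,Y]=Xh-vhX=-KX$ by (2). Hence
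$$t[x,X]_vt^{-1}=[-K^{-1}E,Y]_v=-K^{-1}[E,Y]=X .\qquad∎$$

**Lemma 3.** *Let $(x,y,k)$ be an integrable triple on $M$, and let $X\in\operatorname{End}M$. If $kX=Xk$ and $S_x(X)=S_y(X)=0$, then*
$$tXt^{-1}=[[X,x]_v,y]_v+Xk,\qquad t[x,X]_vt^{-1}=[X,y]_v .$$

*Proof.* We factor $X$ into two maps to which Lemma 2 applies.

Let $N=M\otimes V$, and define $\iota,\iota':M\to N$ by $\iota m=m\otimes\eta$ and $\iota'm=m\otimes\eta'$. Then
$$K\iota=v\iota K,\qquad E\iota=\iota E,\qquad F\iota=v^{-1}\iota F+\iota',\qquad F\iota'=v\iota'F .$$
The last two identities give $S_F(\iota)=-v[F,\iota']_v=0$. So Lemma 2 applies to $\iota$.

Define $\varphi:N\to M$ by
$$\varphi\iota=X,\qquad \varphi\iota'=FX-v^{-1}XF .$$
This map lowers weights by one. It commutes with $F$, because $[F,\varphi]\iota=0$ by definition and $[F,\varphi]\iota'=-v^{-1}S_F(X)=0$.

Put $Z=E^2\varphi-[2]E\varphi E+\varphi E^2$. On vectors of weight $n$ we have $[E^2,F]=[2][n+1]E$, and therefore
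$$[Z,F]=[2][n]E\varphi-[2]\bigl([n+1]\varphi E+[n]E\varphi\bigr)+[2][n+1]\varphi E=0 .$$
Also $Z\iota=0$, because $S_y(X)=0$. Since $N=\iota M+F\iota M$, it follows that $Z=0$, that is, $S_y(\varphi)=0$.

Thus Lemma 2 applies to $\varphi$ for the triple $(y,x,k^{-1})$. By (5), it gives $t\varphi t^{-1}=[\varphi,y]_v$. Using $x\varphi=\varphi x$, $\ y\iota=\iota y$ and $yx=xy-v^{-1}h$, we obtain
$$
\begin{aligned}
tXt^{-1}=[\varphi,y]_v\,[\iota,x]_v&=Xyx-v\varphi yx\iota-vyXx+v^2yxX\\
&=[[X,x]_v,y]_v+\varphi h\iota-v^{-1}Xh .
\end{aligned}
$$
On vectors of weight $n$, the last two terms give $([n+1]-v^{-1}[n])X=v^nX=Xk$. This proves the first formula. For the second,
$$t[x,X]_vt^{-1}=t\varphi t^{-1}\cdot t[x,\iota]_vt^{-1}=[\varphi,y]_v\,\iota=[X,y]_v .\qquad∎$$

### 2.3. Naturality

The following is immediate from the two definitions of $t$.

**(N)** *A linear map that intertwines two integrable operators, or two integrable triples, also intertwines the associated operators $t$.*

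In particular, an operator that commutes with $x$ (respectively with $x,y,k$) commutes with $t$.

## 3. The operators $t_i$

In $\mathbf U$ put $f_i=F_i$, $\ e_i=\varsigma^\diamond_iE_{\tau i}K_i^{-1}$ and $x_i=\epsilon_i(f_i+e_i)$. The $x_i$ and $k_i$ generate $\mathbf U^\imath_\diamond$. The following relations are well known [Le]. We need only that they hold, and we include the check.

**Lemma 4.**

1. $k_lx_j=v^{c_{\tau l,j}-c_{lj}}x_jk_l$.
2. *If $\tau i\neq i$, then $[x_i,x_{\tau i}]=(k_i-k_i^{-1})/(v^2-1)$.*
3. *If $c_{ij}=0$ and $j\ne\tau i$, then $[x_i,x_j]=0$.*
4. *If $c_{ij}=-1$, then $S_{x_i}(x_j)=\delta_{i,\tau i}\,x_j$.*

*Proof.* Part 1 is clear. The $e_i$ satisfy the same Serre relations as the $f_i$. Indeed, $c_{i,\tau j}=c_{j,\tau i}$, so the power of $v$ produced by moving the $K$'s to the right of a monomial does not depend on the order of its factors. Moreover,
$$e_if_j-v^{c_{ij}}f_je_i=\delta_{\tau i,j}\,v^{c_{ij}}\varsigma_i^\diamond\,\frac{K_j-K_j^{-1}}{v-v^{-1}}\,K_i^{-1}.$$
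Parts 2 and 3 follow.

Let $c_{ij}=-1$. The same identity gives $[f_j,e_i]_v=[f_i,e_j]_v=0$ and
$$D:=e_if_i-v^2f_ie_i=\delta_{i,\tau i}\frac{K_i^{-2}-1}{v-v^{-1}} .$$
Together with the Serre relations, these yield
$$
\begin{aligned}
S_{f_i+e_i}(f_j)&=[e_i,[f_j,f_i]_v]_v=v^{-1}f_jD-vDf_j=\delta_{i,\tau i}f_j,\\
S_{f_i+e_i}(e_j)&=[[e_i,e_j]_v,f_i]_v=v^{-1}De_j-ve_jD=\delta_{i,\tau i}e_j .
\end{aligned}
$$
Adding them gives part 4, since $\epsilon_i=1$ when $\tau i=i$. ∎

Now let $M$ be an integrable $\mathbf U$-module, with scalars extended to $\mathbb F$.

**Lemma 5.** *If $\tau i=i$, then $x_i$ is integrable on $M$. If $\tau i\neq i$, then $(x_i,x_{\tau i},k_i)$ is integrable on $M$.*

*Proof.* Suppose $\tau i\ne i$. Parts 1 and 2 of Lemma 4 give the relations of $U_v(\mathfrak{sl}_2)$. The triple lies in the algebra generated by the two commuting copies of $U_v(\mathfrak{sl}_2)$ at $i$ and $\tau i$, so it acts locally finitely. The operator $k_i$ is diagonalizable with eigenvalues in $v^{\mathbb Z}$. Now apply (F1).

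Suppose $\tau i=i$. By (F1) it suffices to treat $x=F-v^{-2}EK^{-1}$ on tensor powers of $V$. We use induction, starting from $x=0$ on the trivial module. On a tensor product, $x$ acts by $x\otimes K^{-1}+1\otimes x$. If $xm=\kappa[n]m$, then $x$ acts on $m\otimes V$ by
$$\begin{pmatrix}\kappa[n]v^{-1}&\kappa^2\\ 1&\kappa[n]v\end{pmatrix}.$$
This matrix has trace $\kappa[2][n]$ and determinant $\kappa^2([n]^2-1)$. By (2) it has the distinct eigenvalues $\kappa[n\pm1]$. ∎

Put $t_i=t(x_i)$ if $\tau i=i$, and $t_i=t(x_i,x_{\tau i},k_i)$ otherwise. By (5), $t_{\tau i}=t_i$. Let $A_i$ be conjugation by $t_i$ on $\operatorname{End}M$.

**Proposition 6.** *We have $A_i(k_\alpha)=k_{\mathbf s_i\alpha}$, and $A_i(x_j)$ is given by (1) with $x,k$ in place of $b,z$. Moreover, if $l$ is the only neighbour of $j$ in $\{i,\tau i\}$, then*
$$A_i([x_l,x_j]_v)=x_j,\tag{6}$$
*and if $j$ has two neighbours in $\{i,\tau i\}$, then*
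$$A_i([x_i,x_j]_v)=[x_j,x_{\tau i}]_v.\tag{7}$$

*Proof.* Suppose $\tau i=i$, so that $k_i=1$. By Lemma 4 and (N), $A_i$ fixes $x_i$, every $k_l$, and every $x_j$ with $c_{ij}=0$. Lemma 1 covers the case $c_{ij}=-1$.

Suppose $\tau i\ne i$. For $j\in\{i,\tau i\}$ use (4). For other $j$, use (N), Lemma 2 or Lemma 3, according as $j$ has zero, one or two neighbours in $\{i,\tau i\}$. Lemma 4 supplies the hypotheses. When there is one neighbour $l$, apply Lemma 2 to the triple $(x_l,x_{\tau l},k_l)$.

It remains to compute $A_i(k_l)$ for $\tau i\neq i$ and any $l\in I$. Let $d=c_{li}-c_{l,\tau i}$, and let $H$ act by $(v^{1/2})^n$ on the $v^n$-eigenspace of $k_i$. By part 1 of Lemma 4, $k_lH^{-d}$ commutes with $x_i,x_{\tau i},k_i$, hence with $t_i$. Since $t_i$ negates weights, $A_i(H)=H^{-1}$. Thus
$$A_i(k_l)=k_lH^{-2d}=k_lk_i^{-d}=k_{\mathbf s_i\alpha_l}.\qquad∎$$

## 4. The braid relations

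**Proposition 7.** *The operators $t_i$ satisfy the relations of $\mathrm{Br}(W_\tau)$.*

*Proof.* If an edge joins the two orbits, choose $i$ and $j$ in them to be adjacent.

*Case $m_{ij}=2$.* The operator $t_i$ commutes with $x_j,x_{\tau j},k_j$. By (N) it commutes with $t_j$.

*Case $m_{ij}=3$.* Here $\tau$ fixes both of $i,j$ or neither. By (6),
$$A_iA_j(x_i)=A_i([x_i,x_j]_v)=x_j .$$
Likewise $A_iA_j(x_{\tau i})=x_{\tau j}$. Also $A_iA_j(k_i)=k_j$, since $\mathbf s_i\mathbf s_j\alpha_i=\alpha_j$. By (N),
$$(t_it_j)\,t_i=t_j\,(t_it_j).$$

*Case $m_{ij}=4$.* Say $\tau i\ne i$ and $\tau j=j$. By Proposition 6,
$$x_i\ \overset{A_j}{\longmapsto}\ [x_i,x_j]_v\ \overset{A_i}{\longmapsto}\ [x_j,x_{\tau i}]_v\ \overset{A_j}{\longmapsto}\ x_{\tau i}.$$
The same holds with $i$ and $\tau i$ exchanged, and $\mathbf s_j\mathbf s_i\mathbf s_j\alpha_i=\alpha_{\tau i}$. So $t_jt_it_j$ conjugates $(x_i,x_{\tau i},k_i)$ to $(x_{\tau i},x_i,k_{\tau i})$. By (N) and $t_{\tau i}=t_i$,
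$$(t_jt_it_j)\,t_i=t_i\,(t_jt_it_j).\qquad∎$$

## 5. Proof of the theorem

**An embedding.** By (F3), a suitable direct sum of integrable modules is faithful. Take $M$ to be its scalar extension, so that $\mathbb F\otimes\mathbf U\subset\operatorname{End}M$. Let $\mathbb F[Q]$ be the group algebra of the root lattice, with basis $\xi^\alpha$. Choose $\sigma_i=\sigma_{\tau i}\in\mathbb F$ with $\sigma_i^2=\varsigma_i^\diamond$. The assignment
$$E_i\mapsto\sigma_iE_i,\qquad F_i\mapsto F_i\xi^{\alpha_i},\qquad \tilde K_i\mapsto\sigma_iK_i\xi^{\alpha_i},\qquad \tilde K'_i\mapsto\sigma_iK_i^{-1}\xi^{\alpha_i}$$
respects the defining relations. It therefore defines a homomorphism
$$\rho:\widetilde{\mathbf U}\to\operatorname{End}M\otimes\mathbb F[Q].$$

This map is injective. Indeed, $\widetilde{\mathbf U}$ is spanned by the elements $u^+\tilde K_\mu\tilde K'_\nu u^-$, where $\mu,\nu\in Q$ and $u^\pm$ run through homogeneous bases of $\mathbf U^\pm$. If $u^-$ has weight $-\lambda$, such an element maps to a nonzero multiple of $u^+K_{\mu-\nu}u^-\xi^{\mu+\nu+\lambda}$. These images are linearly independent by (F2), because $\mu-\nu$ and $\mu+\nu$ determine $\mu$ and $\nu$.

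We identify $\widetilde{\mathbf U}$ with its image. Then
$$b_j=x_j\,\xi^{\alpha_j},\qquad z_\alpha=k_\alpha\,\xi^{\alpha+\tau\alpha}.$$

**Part (a).** Define the automorphism
$$\mathrm T_i=A_i\otimes\mathbf s_i$$
of $\operatorname{End}M\otimes\mathbb F[Q]$. The $\mathbf s_i$ satisfy the braid relations, so by Proposition 7 the $\mathrm T_i$ do too.

By Proposition 6, $\mathrm T_i(z_\alpha)=z_{\mathbf s_i\alpha}$, since $\mathbf s_i$ commutes with $\tau$. Each right-hand side of (1) is homogeneous of degree $\mathbf s_i\alpha_j$ in $\xi$. By Proposition 6 it therefore equals $A_i(x_j)\xi^{\mathbf s_i\alpha_j}=\mathrm T_i(b_j)$. So (1) holds, and $\mathrm T_i$ maps $\widetilde{\mathbf U}^\imath$ injectively into itself.

The image $\mathrm T_i(\widetilde{\mathbf U}^\imath)$ contains all $z_\alpha$. By (1) it contains $b_i$, $b_{\tau i}$, and every other $b_j$ for which $j$ has no neighbour in $\{i,\tau i\}$. If $j$ has exactly one neighbour $l$ there, then (6) gives
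$$b_j=\mathrm T_i([b_l,b_j]_v).$$
If $j$ has two neighbours there, then (7), applied to $\tau i$, gives $[b_j,b_i]_v=\mathrm T_i([b_{\tau i},b_j]_v)$. Hence the image contains
$$b_j=\bigl(\mathrm T_i(b_j)-[[b_j,b_i]_v,b_{\tau i}]_v\bigr)z_i^{-1}.$$
Thus $\mathrm T_i$ restricts to an automorphism of the $\mathbb Q(v)$-algebra $\widetilde{\mathbf U}^\imath$. It is unique because its values on generators are prescribed.

**Part (b).** The specialization $\xi^\alpha\mapsto1$ maps $\widetilde{\mathbf U}^\imath$ onto $\mathbf U^\imath_\diamond$ and intertwines $\mathrm T_i$ with $A_i$. Hence the $A_i$ restrict to automorphisms of $\mathbf U^\imath_\diamond$, and they satisfy the braid relations.

For general $\varsigma$, extend scalars to $\mathbb Q(v)(a_i:i\in I)$. The automorphism
$$F_i\mapsto a_iF_i,\qquad E_i\mapsto a_i^{-1}E_i,\qquad K_i\mapsto K_i$$
of $\mathbf U$ fixes $k_i$ and sends $F_i+\varsigma_i^\diamond E_{\tau i}K_i^{-1}$ to $a_i(F_i+\varsigma_iE_{\tau i}K_i^{-1})$. So it maps $\mathbf U^\imath_\diamond$ onto $\mathbf U^\imath_\varsigma$, and conjugating by it transports the action. ∎
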